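# Sharp normal approximation for genealogical particle estimators of rare events

Claude

*Autonomous unpublished manuscript*

**Abstract.** Del Moral and Garnier proved a central limit theorem for their particle estimator of a rare event probability. In their theorem the number $N$ of particles tends to infinity while the event and the number $n$ of steps stay fixed. We prove a Berry–Esseen bound with an absolute constant, valid for all $N$, $n$ and events, for potentials that may be unbounded or vanish. For fixed $n$ we obtain the rate $N^{-1/2}$ under a moment condition with optimal exponent. For random walks, including the Gaussian example of Del Moral and Garnier, the normal approximation holds if and only if $N/n\to\infty$. When $N$ is proportional to $n$, the limit is a lognormal variable times an independent Fleming–Viot density, and it has an atom at zero.

## 1. Setting and known results

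### The estimator

Let $Y_1,\dots,Y_n$ be a Markov chain with initial law $\eta_1$ and kernels $M_p$. Let $G_1,\dots,G_{n-1}$ be finite nonnegative potentials with $0<\mathbb E\prod_{k\le p}G_k(Y_k)<\infty$. Multiplying a potential by a constant does not change the algorithm, so we normalise these expectations to be $1$. Put
$$\eta_p g=\mathbb E\Big[g(Y_p)\prod_{k<p}G_k(Y_k)\Big],\qquad Q_{p,q}g(y)=\mathbb E\Big[g(Y_q)\prod_{p\le k<q}G_k(Y_k)\,\Big|\,Y_p=y\Big].$$
Each $\eta_p$ is a probability measure, and $\eta_pQ_{p,q}=\eta_q$.

Given the past $\mathcal F_{p-1}$, the particles $\xi_p^1,\dots,\xi_p^N$ are i.i.d. with law $\mu_p$, where
$$\mu_1=\eta_1,\qquad \mu_{p+1}=\frac{\sum_iG_p(\xi_p^i)M_{p+1}(\xi_p^i,\cdot)}{\sum_iG_p(\xi_p^i)}.$$
If the denominator vanishes, take $\mu_{p+1}=\eta_{p+1}$. Set
$$Z_p=\prod_{k<p}\frac1N\sum_iG_k(\xi_k^i),\qquad \gamma_p^N=\frac{Z_p}{N}\sum_i\delta_{\xi_p^i}.$$

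In rare event problems, $Y_p=(X_0,\dots,X_p)$ is the path of an underlying chain. Let $A$ be a set of paths of probability $P_A>0$ on which the potentials are positive, and let
$$f=\frac{\mathbf 1_A}{P_A\prod_{k<n}G_k}.\tag{1}$$
Then $\eta_nf=1$, and $\pi=f\eta_n$ is the law of the path given $A$. The estimators of [1] are
$$P_A^N=P_A\,\gamma_n^N f,\qquad \pi^N\varphi=\gamma_n^N(f\varphi)/\gamma_n^Nf .$$
The value given to $\pi^N\varphi$ when $\gamma_n^Nf=0$ will not matter.

For $g\in L^1(\eta_p)$ define the seminorm $[g]_p$ by
$$[g]_p^2=\sum_{k\le p}\operatorname{Var}_{\eta_k}(Q_{k,p}g).$$
For any $f\in L^1(\eta_n)$ write
$$h_p=Q_{p,n}f,\quad \bar h_p=h_p-\eta_nf,\quad \sigma_p^2=\eta_p\bar h_p^2,\quad r_p=\sum_{q\ge p}\sigma_q^2,\quad \sigma^2=r_1=[f]_n^2 .$$
We assume throughout that $\sigma<\infty$ and $\sigma_n>0$. The second condition says only that $f$ is not $\eta_n$-a.s. constant.

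Let $\mathcal N$ be a standard normal variable, $\Phi$ its distribution function, and $d_K$ the Kolmogorov distance. With $\sigma_\varphi=[f(\varphi-\pi\varphi)]_n$, define
$$d(f)=d_K\Big(\frac{\sqrt N(\gamma_n^Nf-\eta_nf)}{\sigma},\mathcal N\Big),\qquad d(f;\varphi)=d_K\Big(\frac{\sqrt N(\pi^N\varphi-\pi\varphi)}{\sigma_\varphi},\mathcal N\Big).$$

### Previous results

The main theorem of Del Moral and Garnier [1, Theorem 2.3] says that $P_A^N$ is unbiased and that $d(f)$ and $d(f;\varphi)$ tend to $0$ as $N\to\infty$. It assumes a fixed model, bounded $\varphi$, and $\sup G_p/\inf G_p<\infty$. The strongest related results we know are the following.

- **Unbounded potentials.** Central limit theorems for a fixed model, without rates, are due to Chopin [2] and Douc and Moulines [3]. Chan and Lai [4, §2] state the theorem for $P_A^N$ assuming only finite asymptotic variance.
- **Rates.** Del Moral and Tindel [5] prove a Berry–Esseen rate $O(N^{-1/2})$ for the normalised particle measures. They assume fixed $n$, bounded test functions and $\sup G_p/\inf G_p<\infty$.
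- **Growing horizon.** Bérard, Del Moral and Doucet [6] prove a lognormal limit for $Z_n$ when $N$ is proportional to $n$. They assume bounded potential ratios and exponential forgetting.
- **Size of the error.** Nonasymptotic variance and deviation bounds are given in [7, 8]. Efficiency on the large deviation scale is studied in [4, 9].

None of these results gives the distribution of $P_A^N$ when the event becomes rarer as $N$ grows.

## 2. New results

The fluctuations of the normalising constants are measured by
$$\kappa=\sum_{j=0}^{n-2}\Big(\sum_{k=1}^{n-1-j}\eta_k\ell_{k,j}^2\Big)^{1/2},\qquad \ell_{k,j}=Q_{k,k+j}(G_{k+j}-1).$$
We have $\kappa=O(\sqrt n)$ whenever $\sum_j\sup_k\|\ell_{k,j}\|_{L^2(\eta_k)}=O(1)$. This holds under the forgetting assumptions of [6]. It also holds for the random walks below, which do not forget their past.

**Theorem 1 (all horizons).** There is an absolute constant $C$ such that, for every model, every $f$ and every $N$,
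$$d(f)\le \frac{C\,\Gamma}{\sqrt N},\qquad \Gamma=\kappa+\sum_{p=1}^n\frac{\eta_p|\bar h_p|^3}{r_p^{3/2}}+\sum_{p=1}^n\frac{[\bar h_p^2]_p+\sigma_p[\bar h_p]_p}{\sigma^{1/2}\,r_p^{3/4}} .$$

For rare events this takes a simpler form. Let $f\ge0$ and $\eta_nf=1$. Call $(b_p)$ an *envelope* if
$$\eta_ph_p^2\le b_p,\qquad \eta_k\big[(Q_{k,p}h_p^2)^2\big]\le b_kb_p^2\qquad(k\le p\le n).$$
For example, $b_p=\sup h_p$ is an envelope when it is finite, because then $Q_{k,p}h_p^2\le b_ph_k$.

**Theorem 2 (rare events).** Let $f\ge0$ and $\eta_nf=1$. Suppose that an envelope satisfies
$$\sum_{q\ge p}b_q\le B\,r_p\qquad\text{for all }p.\tag{2}$$
Then, with $C$ absolute,
$$\Phi\big(-\sqrt N/\sigma\big)\le d(f)\le CB^2\,\frac{\sigma+\kappa}{\sqrt N}.$$
If $|\varphi-\pi\varphi|\le1$ and (2) holds with $r_p$ computed for $f(\varphi-\pi\varphi)$, then $d(f;\varphi)\le CB^2(\sigma_\varphi+\kappa)/\sqrt N$.

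Consider any sequence of problems with $B$ bounded and $\kappa=O(\sigma)$. By Theorem 2, the central limit theorem holds along it **if and only if** the predicted relative error $\sigma/\sqrt N$ tends to zero.

For a fixed horizon, fewer moments suffice. Put
$$\Theta_p=\sum_{q\ge p}Q_{p,q}(1+\bar h_q^2),\qquad \psi(t)=t\min\big(1,\sqrt{t/N}\big),\qquad \mathcal L_N=\sum_{p=1}^n\eta_p\psi(\Theta_p).$$

**Theorem 3 (optimal moments).** We have $d(f)\le C\mathcal L_N$, where $C$ depends only on $n$, an upper bound for $\sigma$ and a lower bound for $\sigma_n$. If also $f\ge0$, $\eta_nf=1$, and $\varphi$ is bounded and not $\pi$-a.s. constant, then $d(f;\varphi)=O(\mathcal L_N)$.

Since $\eta_p\Theta_p\le n+\sigma^2$, we always have $\mathcal L_N\to0$. So Theorem 3 contains the central limit theorem of [1] and its finite variance version in [4]. If $\Theta_p\in L^{1+\delta/2}(\eta_p)$ for all $p$, with $0<\delta\le1$, the rate is $N^{-\delta/2}$. In particular, $L^{3/2}$ gives $N^{-1/2}$. The potentials need not be square integrable.

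### Random walks

Let $X_p=W_1+\dots+W_p$, with i.i.d. nondegenerate real steps. As in [1], assume that $\Lambda(\lambda)=\log\mathbb Ee^{\lambda W_1}$ is finite for all real $\lambda$. Take
$$A=\{X_n\ge n\Lambda'(\lambda)\},\qquad G_p=e^{\lambda W_p-\Lambda(\lambda)},$$
and $f$ as in (1). For Gaussian steps this is the algorithm recommended in [1, §2.7].

Let $\mathcal M_\theta$ be the Fleming–Viot random probability measure at time $1$, started from $\delta_0$, with standard Brownian mutation and resampling rate $\theta$ [10, 11]. A sample from it is generated as follows. Run Kingman's coalescent for unit time, each pair of lines merging at rate $\theta$. Then start the surviving lines at $0$ and run Brownian motion along the branches to the leaves.

Put $g_\delta(x)=\delta^{-1/2}e^{-x^2/(2\delta)}$ and
$$\mathcal D_\theta=\lim_{\delta\downarrow0}\mathcal M_\theta(g_\delta)\quad\text{in }L^2 .$$
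We check in §7 that the limit exists. It is $\sqrt{2\pi}$ times the value at $0$ of the density constructed by Konno and Shiga [12].

**Theorem 4 (threshold and critical law).**

(a) Fix $\lambda_0>0$. There are $C$ and $n_0$, depending only on $\lambda_0$ and the step law, such that for all $0<\lambda\le\lambda_0$, $n\ge n_0$ and $N\ge1$,
$$n/C\le\sigma^2\le Cn,\qquad \Phi\big(-C\sqrt{N/n}\big)\le d(f)\le C\sqrt{n/N}.$$
If $\varphi$ depends on the first $\lfloor n/2\rfloor$ steps, $|\varphi-\pi\varphi|\le1$ and $\operatorname{Var}_\pi\varphi\ge w>0$, then $d(f;\varphi)\le C_w\sqrt{n/N}$.

(b) Let the steps be nonlattice, fix $\lambda>0$, and put $m=\mathbb EG_1^2$. If $n\to\infty$ and $n/N\to\tau\in(0,\infty)$, then
$$\frac{P_A^N}{P_A}\ \Longrightarrow\ \exp\Big(\sqrt{\tau(m-1)}\,\mathcal N-\frac{\tau(m-1)}2\Big)\,\mathcal D_{\tau m},$$
with independent factors. The limit has an atom at $0$, so it is neither normal nor lognormal.

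Part (a) is uniform over events whose probabilities range from order one to exponentially small in $n$.

**Proposition 5 (sharpness).**

(a) For every even $n$ there is a rare event model with $B=2$ and $\kappa\le\sigma=\sqrt n$ for which $d(f)\ge c\min(1,\sqrt{n/N})$ for all $N$, with $c>0$ absolute.

(b) For every $\alpha\in(1,3/2)$ there is a model with $n=2$ and $\Theta_p\in L^q(\eta_p)$ for all $q<\alpha$, for which $d(f)\asymp\mathcal L_N\asymp N^{1-\alpha}$.

Thus the order in Theorems 1 and 2 is attained jointly in $n$ and $N$, and the exponent $3/2$ in Theorem 3 cannot be lowered.

**Scope and methods.** As in [1], selection is multinomial and errors are standardised by the asymptotic variance. The lower bound in Theorem 4(a) establishes the threshold; we do not claim a matching rate for random walks. We use the martingale decomposition of [1]. The decomposition by lags in Lemma 6 follows McLeish [13]. The Gaussian padding and self-bounding argument in §4 adapt Bolthausen's method [14]. Coalescent limits of particle genealogies are studied in [15].

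## 3. Preliminaries

We use four standard facts. The first two are the Berry–Esseen and Osipov–Feller inequalities [16, Chapter 5]. The third is a case of [14, Lemma 1]. The fourth follows by comparison with an integral.

- **(F1)** If the $a_i$ are independent and centred, with total variance $v>0$, then $d_K(\sum a_i,\sqrt v\,\mathcal N)\le Cv^{-3/2}\sum\mathbb E|a_i|^3$. A Gaussian summand can be omitted from the last sum, since it splits into arbitrarily many i.i.d. pieces.
- **(F2)** If $a_1,\dots,a_N$ are i.i.d. and centred, with variance $s^2>0$, then $d_K(N^{-1/2}\sum a_i,s\mathcal N)\le C\,\mathbb E\psi(a_1^2/s^2)$.
- **(F3)** If $\mathcal N'$ is standard normal and independent of $T$, then $d_K(T,\mathcal N)\le2d_K(T+\varepsilon\mathcal N',\mathcal N)+C\varepsilon$.
- **(F4)** If $a_p\ge0$, $t_p=\sum_{q\ge p}a_q>0$ and $0\le\beta<1$, then $\sum a_pt_p^{-\beta}\le t_1^{1-\beta}/(1-\beta)$.

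Put $\nu_p=Z_p\mu_p$ and $\Delta_p=\gamma_p^N-\nu_p$. Then
$$\mathbb E[\gamma_p^N\mid\mathcal F_{p-1}]=\nu_p,\qquad \nu_{p+1}=\gamma_p^NQ_{p,p+1},\qquad \nu_p1=Z_p,\qquad\Delta_p1=0.$$
Hence $\mathbb E\nu_p=\mathbb E\gamma_p^N=\eta_p$, and telescoping gives
$$(\gamma_p^N-\eta_p)g=\sum_{k\le p}\Delta_kQ_{k,p}g,\qquad (\nu_p-\eta_p)g=\sum_{k<p}\Delta_kQ_{k,p}g.\tag{3}$$
Let $\Omega_p^K=\{\max_{k\le p}Z_k\le K\}\in\mathcal F_{p-1}$, and write $\Omega_p=\Omega_p^2$.

**Lemma 6.**

(a) Both $\mathbf 1_{\Omega_p^K}(\gamma_p^N-\eta_p)g$ and $\mathbf 1_{\Omega_p^K}(\nu_p-\eta_p)g$ have $L^2$ norm at most $\sqrt{K/N}\,[g]_p$.

(b) We have $[1]_p\le\kappa$ and $\mathbb P(\Omega_n^c)\le8\kappa^2/N$.

*Proof.* For $u\in L^2(\eta_k)$,
$$\mathbb E\big[\mathbf 1_{\Omega_k^K}(\Delta_ku)^2\big]=\frac1N\mathbb E\big[\mathbf 1_{\Omega_k^K}Z_k^2\operatorname{Var}_{\mu_k}u\big]\le\frac KN\,\mathbb E\,\nu_k\big[(u-\eta_ku)^2\big]=\frac KN\operatorname{Var}_{\eta_k}u.\tag{4}$$
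On $\Omega_p^K$ we may replace each $\Delta_k$ in (3) by $\mathbf 1_{\Omega_k^K}\Delta_k$. The resulting terms are orthogonal martingale differences. This proves (a).

Next, $Q_{k,p}1-1=\sum_{j=0}^{p-1-k}\ell_{k,j}$, so Minkowski's inequality gives $[1]_p\le\kappa$. If $p$ is the first index with $Z_p>2$, then (3) yields
$$1<Z_p-1\le\sum_{j}\ \max_{l\le n-1-j}\Big|\sum_{k\le l}\mathbf 1_{\Omega_k}\Delta_k\ell_{k,j}\Big| .$$
By Doob's inequality and (4), the right side has $L^2$ norm at most $2\sqrt{2/N}\,\kappa$. Chebyshev's inequality completes the proof. ∎

The next lemma transfers bounds to the ratio estimator.

**Lemma 7.** Let $f\ge0$, $\eta_nf=1$ and $\pi\varphi=0$. Suppose that $0<y_0\le\sigma_\varphi/(2\sigma)$ and that $d(f(\varphi-y))\le\delta$ for $|y|\le y_0$. Then
$$d(f;\varphi)\le C\Big(\delta+\frac{\sigma_\varphi}{y_0\sqrt N}\Big).$$

*Proof.* The event $\{\gamma_n^Nf=0\}$ is contained in $\{\gamma_n^N(f\varphi)=0\}$, which has probability at most $2\delta$. Outside it, $\pi^N\varphi\le y$ is equivalent to $\gamma_n^N(f(\varphi-y))\le0$. Put $s(y)=[f(\varphi-y)]_n$. Since $\eta_n(f(\varphi-y))=-y$,
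$$\big|\mathbb P(\pi^N\varphi\le y)-\Phi(\sqrt Ny/s(y))\big|\le3\delta\qquad(|y|\le y_0).$$
With $x=\sqrt Ny/\sigma_\varphi$, the triangle inequality gives $|s(y)/\sigma_\varphi-1|\le|x|\sigma/\sqrt N\le1/2$. Therefore
$$|\Phi(x\sigma_\varphi/s(y))-\Phi(x)|\le Cx^2e^{-2x^2/9}\frac{\sigma}{\sqrt N}\le \frac{C\sigma_\varphi}{y_0\sqrt N}.$$
For $|y|>y_0$, use monotonicity of distribution functions and $\Phi(-t)\le1/t$. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Both sides are invariant under scaling of $f$, so take $\sigma=1$. Put $\varepsilon=\Gamma/\sqrt N>0$. We may assume $\varepsilon\le1$.

**Step 1: conditional variances.** Let $\mathcal N,\mathcal N_1,\dots,\mathcal N_n$ be independent standard normals, independent of the particles, and add $\mathcal N_1,\dots,\mathcal N_p$ to $\mathcal F_p$. Define
$$S_p=\mathbf 1_{\Omega_p}\sqrt N\,\Delta_p\bar h_p+\mathbf 1_{\Omega_p^c}\,\sigma_p\mathcal N_p,\qquad T_p=S_1+\dots+S_p.$$
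By (3) and Lemma 6(b), $T_n=\sqrt N(\gamma_n^Nf-\eta_nf)$ outside an event of probability at most $8\varepsilon^2$. It suffices to prove $d_K(T_n,\mathcal N)\le C\varepsilon$.

Let $s_p^2=\operatorname{Var}(S_p\mid\mathcal F_{p-1})$ and $e_p=|s_p^2-\sigma_p^2|$. Outside $\Omega_p$ we have $e_p=0$. On $\Omega_p$,
$$s_p^2=Z_p\,\nu_p\bar h_p^2-(\nu_p\bar h_p)^2.\tag{5}$$
Put $a=|\nu_p\bar h_p|$ and $b=|\nu_p\bar h_p^2-\sigma_p^2|$. On $\Omega_p$, Cauchy–Schwarz gives $a\le\sqrt2\,\sigma_p+\sqrt{2b}$. Hence $a^2\le\sqrt2\,\sigma_pa+a^2/2+b$, and so $a^2\le3\sigma_pa+2b$. It follows that
$$e_p\le\mathbf 1_{\Omega_p}\big(4b+3\sigma_pa+\sigma_p^2|Z_p-1|\big).$$
Lemma 6 gives $\|e_p\|_2\le CN^{-1/2}\big([\bar h_p^2]_p+\sigma_p[\bar h_p]_p+\sigma_p^2\kappa\big)$. By (F4), $\sum\sigma_p^2r_p^{-3/4}\le4$. Therefore
$$\sum_p\|e_p\|_2\,r_p^{-3/4}\le C\varepsilon.\tag{6}$$

**Step 2: replacing one generation.** Put $\rho_p=r_p+\varepsilon^2$, with $r_{n+1}=0$, and
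$$T_p^*=T_p+\sqrt{\rho_{p+1}}\,\mathcal N,\qquad D=\max_{0\le p\le n}d_K(T_p^*,T_0^*).$$
The variable $T_0^*$ is centred normal with variance $1+\varepsilon^2$.

Condition on $\mathcal F_{p-1}$ and suppose that $e_p\le\rho_p/2$. Then $S_p+\sqrt{\rho_{p+1}}\,\mathcal N$ has variance $v\in[\rho_p/2,3\rho_p/2]$, and $|v-\rho_p|=e_p$. By (F1), its distance from $\sqrt v\,\mathcal N$ is at most
$$C\,\mathbf 1_{\Omega_p}\frac{Z_p^3\,\mu_p|\bar h_p-\mu_p\bar h_p|^3}{\sqrt N\,v^{3/2}}\le \frac{C\,\nu_p|\bar h_p|^3}{\sqrt N\,\rho_p^{3/2}}.$$
Differentiating in the variance gives
$$|\Phi(z/\sqrt v)-\Phi(z/\sqrt{\rho_p})|\le C\frac{e_p}{\rho_p}e^{-z^2/(4\rho_p)}.$$
Also $\mathbb P(e_p>\rho_p/2)\le4\|e_p\|_2^2/\rho_p^2$. Taking $z=x-T_{p-1}$ and using Cauchy–Schwarz, we obtain
$$\begin{aligned}|\mathbb P(T_p^*\le x)-\mathbb P(T_{p-1}^*\le x)|\le{}&\frac{C\eta_p|\bar h_p|^3}{\sqrt N\rho_p^{3/2}}+\frac{4\|e_p\|_2^2}{\rho_p^2}\\&+\frac{C\|e_p\|_2}{\rho_p}\Big(\mathbb E\,e^{-(x-T_{p-1})^2/(2\rho_p)}\Big)^{1/2}.\end{aligned}\tag{7}$$

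**Step 3: summation.** The first terms in (7) sum to at most $C\varepsilon$. Since $\rho_p\ge\varepsilon^2$, (6) gives $\sum\|e_p\|_2/\rho_p\le C\sqrt\varepsilon$. So the second terms also sum to at most $C\varepsilon$.

For the third terms, note that
$$\mathbb P(|\mathcal N-z|\le1)=\frac{e^{-z^2/2}}{\sqrt{2\pi}}\int_{-1}^1e^{-u^2/2}\cosh(uz)\,du\ge c\,e^{-z^2/2}.$$
Consequently
$$\mathbb E\,e^{-(x-T_{p-1})^2/(2\rho_p)}\le C\,\mathbb P\big(|T_{p-1}^*-x|\le\sqrt{\rho_p}\big)\le C(\sqrt{\rho_p}+D)\le C\sqrt{\rho_p}\,(1+D/\varepsilon).$$
Summing (7) and using (6) now gives $D\le C\varepsilon\sqrt{1+D/\varepsilon}$, which forces $D\le C\varepsilon$. Thus $d_K(T_n+\varepsilon\mathcal N,\mathcal N)\le C\varepsilon$, and (F3) finishes the proof. ∎

### Proof of Theorem 2

The lower bound holds because $\gamma_n^Nf\ge0$.

Put $t_p=\sum_{q\ge p}b_q$. We have $b_p\ge1$, so $t_1\ge n$. We first prove that if $|g|\le f$ and $t_p\le B\,r_p(g)$ for all $p$, then
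$$d(g)\le CB^{3/2}(\sqrt{t_1}+\kappa)/\sqrt N.\tag{8}$$
Here $r_p(g)$ denotes $r_p$ computed for $g$. Necessarily $B\ge1$.

Let $\bar g_p=Q_{p,n}g-\eta_ng$. Then $|\bar g_p|\le h_p+1$ and $\eta_p\bar g_p^2\le b_p$. The envelope conditions give $\eta_ph_p^4\le b_p^3$. By Cauchy–Schwarz, $\eta_ph_p^3\le b_p^2$, and so $\eta_p|\bar g_p|^3\le8b_p^2$.

The envelope conditions and Lemma 6(b) also give
$$\sum_{k\le p}\eta_k\big[(Q_{k,p}u)^2\big]\le\begin{cases}t_1+\kappa^2,&u=1,\\ t_1,&u=h_p,\\ b_p^2t_1,&u=h_p^2.\end{cases}$$
Since $Q_{k,p}$ is a positive operator,
$$[\bar g_p^2]_p+(\eta_p\bar g_p^2)^{1/2}[\bar g_p]_p\le Cb_p(\sqrt{t_1}+\kappa).$$
Thus the quantity $\Gamma$ for $g$ is at most
$$\kappa+8B^{3/2}\sum_p\frac{b_p^2}{t_p^{3/2}}+CB(\sqrt{t_1}+\kappa)\sum_p\frac{b_p}{t_1^{1/4}t_p^{3/4}} .$$
By $b_p\le t_p$ and (F4), the two sums are at most $2\sqrt{t_1}$ and $4$. Theorem 1 gives (8). Taking $g=f$ and using $t_1\le B\sigma^2$ proves the bound on $d(f)$.

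For the last assertion, assume $\pi\varphi=0$ and put $y_0=1/(2\sqrt B)$. The map $g\mapsto r_p(g)^{1/2}$ is a seminorm, and $r_p(f)\le t_p\le Br_p(f\varphi)$. Hence $y_0\le\sigma_\varphi/(2\sigma)$, and $r_p(f(\varphi-y))\ge r_p(f\varphi)/4$ for $|y|\le y_0$. So (8) applies to $g=f(\varphi-y)/2$, with $16B$ in place of $B$. Conclude by Lemma 7 and $t_1\le B\sigma_\varphi^2$. ∎

## 5. Proof of Theorem 3

Under weak moment assumptions, the conditional variances (5) can fluctuate by more than $N^{-1/2}$. We therefore track a prediction of the remaining variance, chosen so that its first-order fluctuations cancel. Constants now have the dependence stated in the theorem. We use $\Theta_p\ge1$, $\mathcal L_N\ge N^{-1/2}$, and $\psi(Kt)\le K^{3/2}\psi(t)$ for $K\ge1$.

Define the vectors
$$\mathbf g_p=\big(Q_{p,q}1,\ Q_{p,q}\bar h_q,\ Q_{p,q}\bar h_q^2\big)_{p\le q\le n},\qquad \mathbf v_p=\nu_p\mathbf g_p .$$
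Then $|\mathbf g_p|\le2\Theta_p$. For $p<n$ we have $\mathbf g_p=\big((1,\bar h_p,\bar h_p^2),\mathbf u_p\big)$, where $\mathbf u_p=Q_{p,p+1}\mathbf g_{p+1}$, and $\mathbf v_{p+1}=\gamma_p^N\mathbf u_p$.

For a list of triples $\mathbf v=(v_{q,0},v_{q,1},v_{q,2})_q$ put $R(\mathbf v)=\sum_q(v_{q,0}v_{q,2}-v_{q,1}^2)$. With $s_p^2$ defined by (5),
$$R(\eta_p\mathbf g_p)=r_p\ge\sigma_n^2,\qquad R(\mathbf v_n)=s_n^2,\qquad R(\mathbf v_p)=s_p^2+R(\nu_p\mathbf u_p)\quad(p<n).\tag{9}$$
Choose $\delta\le1/2$ so that, for every $p$, we have $R\ge\sigma_n^2/2$ within distance $2\delta$ of $\eta_p\mathbf g_p$. Let $\mathcal G_p=\{|\mathbf v_p-\eta_p\mathbf g_p|\le\delta\}\in\mathcal F_{p-1}$. On $\mathcal G_p$ we have $1/2\le Z_p\le2$, and hence $\mu_p\le2\nu_p$.

**Step 1: $\mathbb P(\bigcup_p\mathcal G_p^c)\le C\mathcal L_N$.** If $p$ is the first index at which $\mathcal G_p$ fails, then by (3),
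$$\mathbf v_p-\eta_p\mathbf g_p=\sum_{k<p}\mathbf 1_{\Omega_k}\Delta_kQ_{k,p}\mathbf g_p .$$
Each coordinate $u$ of $Q_{k,p}\mathbf g_p$ satisfies $|u|\le2\Theta_k$. By (4) and unbiasedness,
$$\mathbb E\big[\mathbf 1_{\Omega_k}\big(\Delta_k(u\mathbf 1_{\Theta_k\le N})\big)^2\big]\le\frac8N\eta_k(\Theta_k^2\mathbf 1_{\Theta_k\le N}),\qquad \mathbb E|\Delta_k(u\mathbf 1_{\Theta_k>N})|\le4\eta_k(\Theta_k\mathbf 1_{\Theta_k>N}).$$
Both are at most $8\mathcal L_N$. Markov's inequality and a union bound prove the claim.

**Step 2: smooth test functions.** Let $\zeta_p$ be a smooth cutoff with values in $[0,1]$, equal to $1$ within distance $\delta$ of $\eta_p\mathbf g_p$ and to $0$ beyond distance $2\delta$. Fix $x$ and put
$$\tilde R_p=\zeta_pR+(1-\zeta_p)\sigma_n^2,\qquad \Psi_p(t,\mathbf v)=\Phi\Big((x-t)\big/\sqrt{\tilde R_p(\mathbf v)}\Big).$$
The derivatives of $\Psi_p$ up to order three are bounded, uniformly in $x$. Hence, for $\Psi=\Psi_p$ and $z=a^2+|\mathbf b|$,
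$$\Big|\Psi(t+a,\mathbf v+\mathbf b)-\big(\Psi+a\,\partial_t\Psi+\mathbf b\cdot\nabla_{\mathbf v}\Psi+\tfrac12a^2\partial_t^2\Psi\big)(t,\mathbf v)\Big|\le C\min(z,z^{3/2}).\tag{10}$$
Indeed, for $z\le1$ the remainder is $O(|a|^3+|a||\mathbf b|+|\mathbf b|^2)$. For $z>1$ each term is $O(z)$.

**Step 3: one generation.** Now let $T_p=\sqrt N\sum_{k\le p}\Delta_k\bar h_k$. For $p<n$,
$$(T_p,\mathbf v_{p+1})=(T_{p-1},\nu_p\mathbf u_p)+\sum_{i=1}^N\Big(\frac{a_i}{\sqrt N},\frac{\mathbf b_i}N\Big),$$
where $a_i=Z_p\bar h_p(\xi_p^i)-\nu_p\bar h_p$ and $\mathbf b_i=Z_p\mathbf u_p(\xi_p^i)-\nu_p\mathbf u_p$. Given $\mathcal F_{p-1}$, these pairs are i.i.d. and centred, and $a_i$ has variance $s_p^2$. On $\mathcal G_p$ we have $s_p\le C$ and $a_i^2+|\mathbf b_i|\le C\Theta_p(\xi_p^i)$.

Replace the pairs $(a_i,\mathbf b_i)$ one at a time by $(s_p\mathcal N_i,0)$, with independent standard normals $\mathcal N_i$. The Taylor terms in (10) have the same conditional expectation before and after each replacement. So on $\mathcal G_p$, the conditional expectation of $\Psi_{p+1}$ changes in total by at most
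$$C\big(\nu_p\psi(\Theta_p)+N^{-1/2}\big).$$
The vector $\nu_p\mathbf u_p$ is a subvector of $\mathbf v_p$, so on $\mathcal G_p$ it is within distance $\delta$ of $\eta_{p+1}\mathbf g_{p+1}$. By (9), the conditional expectation after all replacements is exactly
$$\Phi\Big((x-T_{p-1})\big/\sqrt{s_p^2+R(\nu_p\mathbf u_p)}\Big)=\Psi_p(T_{p-1},\mathbf v_p).$$
Together with Step 1, this gives
$$|\mathbb E\Psi_{p+1}(T_p,\mathbf v_{p+1})-\mathbb E\Psi_p(T_{p-1},\mathbf v_p)|\le C\mathcal L_N.$$

On $\mathcal G_n$ we have $s_n^2\ge\sigma_n^2/2$. Applying (F2) conditionally on $\mathcal F_{n-1}$ therefore gives
$$|\mathbb P(T_n\le x)-\mathbb E\Psi_n(T_{n-1},\mathbf v_n)|\le C\mathcal L_N.$$
Since $\Psi_1(0,\mathbf v_1)=\Phi(x/\sigma)$, summing these bounds proves $d(f)\le C\mathcal L_N$.

**Step 4: the ratio.** Assume $\pi\varphi=0$. Then $\operatorname{Var}_{\eta_n}(f\varphi)>0$. For all small $|y|$, the function $f(\varphi-y)$ has $\eta_n$-variance bounded below, and $|Q_{q,n}(f(\varphi-y))|\le Ch_q$. Its functions $\Theta_p$ are therefore at most a constant times those of $f$. Thus $d(f(\varphi-y))\le C\mathcal L_N$ uniformly in small $y$, and Lemma 7 applies. ∎

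## 6. Proof of Theorem 4(a)

Constants depend only on $\lambda_0$ and the step law. Let $\tilde{\mathbb P}=(\prod_{p\le n}G_p)\,\mathbb P$ and $U_p=X_p-p\Lambda'(\lambda)$. Under $\tilde{\mathbb P}$, the walk $U$ is centred, with step variance $v=\Lambda''(\lambda)\asymp1$. Each moment of its steps, and of $G_p$, is bounded uniformly in $\lambda\le\lambda_0$.

Under $\eta_p$ the first $p-1$ steps are tilted and the last is not. In particular, $\eta_p(G_pg)=\tilde{\mathbb E}g$. Put
$$F(u)=e^{-\lambda u}\mathbf 1_{u\ge0},\qquad z=\tilde{\mathbb E}F(U_n),\qquad H_p(u)=\tilde{\mathbb E}F(u+U_{n-p})/z.$$
Then $h_p=G_pH_p(U_p)$ and $\pi=z^{-1}F(U_n)\tilde{\mathbb P}$.

**Step 1: concentration.** Let $\chi_j=1+\lambda\sqrt j$. By (F1), for every interval $I$,
$$\tilde{\mathbb P}(U_j\in I)\le C(1+|I|)/\sqrt{j+1}.\tag{11}$$
We claim that, for $n\ge n_0$,
$$\sup_u\tilde{\mathbb E}F(u+U_j)\le C/\chi_j,\qquad z\ge c/\chi_n.\tag{12}$$
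The first bound follows from $F\le1$ and from summing (11) over intervals of length $1/\lambda$. For the second, let $L=\min(K/\lambda,\sqrt n)$. If $K$ and $n_0$ are large, (F1) gives $\tilde{\mathbb P}(0\le U_n\le L)\ge cL/\sqrt n\ge c/\chi_n$. On this event $F(U_n)\ge e^{-K}$.

**Step 2: an envelope.** Put $\beta_p=\chi_n/\chi_{n-p}$. Then
$$H_p\le C\beta_p,\qquad 1\le\beta_p\le C\sqrt{n/(n-p+1)}.$$
Condition on one or two steps and apply (12) to the remaining ones. For $k<p$ and $l\in\{1,3\}$ this gives
$$\tilde{\mathbb E}[G_p^lF(U_n)]\le Cz,\qquad \tilde{\mathbb E}[G_kG_pF(U_n)]\le Cz,\qquad J:=z^{-1}\tilde{\mathbb E}[G_pF(U_n)\mid Y_k]\le C\beta_k.$$
Therefore
$$\eta_ph_p^{l+1}=\tilde{\mathbb E}\big[G_p^lH_p(U_p)^{l+1}\big]\le C\beta_p^l.$$
For $k<p$ we also have $Q_{k,p}h_p^2=G_k\tilde{\mathbb E}[G_pH_p(U_p)^2\mid Y_k]\le C\beta_pG_kJ$. Hence
$$\eta_k\big[(Q_{k,p}h_p^2)^2\big]\le C\beta_p^2\,\tilde{\mathbb E}[G_kJ^2]\le C\beta_p^2\beta_k.$$
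So $b_p=C\beta_p$ is an envelope, and $\sigma^2\le\sum b_p\le Cn$. By independence of the steps, $\ell_{k,j}=0$ for $j\ge1$. Thus $\kappa^2=(n-1)\operatorname{Var}G_1\le Cn$.

**Step 3: lower bounds on the variances.** Let $j=n-p\le\alpha n$, where $\alpha\le1/2$ will be fixed below. Under $\pi$ we have $U_n\ge0$. For $t>0$,
$$\pi(|U_n-U_p|\ge t)\le Cj/t^2,\qquad \pi(U_n\ge t)=e^{-\lambda t}\,\tilde{\mathbb E}F(U_n-t)/z\le Ce^{-\lambda t}.\tag{13}$$
The first bound follows by conditioning on the last $j$ steps, applying (12) to the first $p$, and using Chebyshev's inequality. For an event $\mathcal A$ determined by $Y_p$ we have $\pi(\mathcal A)=\eta_p(h_p\mathbf 1_{\mathcal A})$.

Take $\mathcal A_1=\{U_p\le-\sqrt n\}$. By (F1), for $n\ge n_0$,
$$\eta_p(\mathcal A_1)\ge\mathbb P(W_1\le\mathbb EW_1)\,\tilde{\mathbb P}(U_{p-1}\le-\sqrt n)\ge c_1,$$
with $c_1>0$ independent of $\alpha$. By (13), $\pi(\mathcal A_1)\le C\alpha$. Fixing $\alpha$ small gives
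$$\sigma_p\ge|\pi(\mathcal A_1)-\eta_p(\mathcal A_1)|\ge c_1/2.$$

Next take $\mathcal A_2=\{|U_p|\le K(\sqrt j+1/\lambda)\}$. For large $K$, (13) gives $\pi(\mathcal A_2)\ge1/2$. By (11),
$$\eta_p(\mathcal A_2)\le\min\big(1,C\chi_j/(\lambda\sqrt n)\big)\le C/\beta_p.$$
Cauchy–Schwarz gives $1+\sigma_p^2\ge\pi(\mathcal A_2)^2/\eta_p(\mathcal A_2)\ge c\beta_p$.

Combining the two bounds, $\sigma_p^2\ge cb_p$ for $p\ge(1-\alpha)n$. For smaller $p$, it follows that $r_p\ge cn\ge c'\sum_qb_q$. Thus (2) holds with $B\le C$, and $\sigma^2\asymp n$. Theorem 2 gives the bounds on $d(f)$.

For the conditional estimator, assume $\pi\varphi=0$. For $p\ge n/2$ we have $Q_{p,n}(f\varphi)=h_p\varphi$. Choose $K$ so that $\pi(\mathcal A_2^c)\le w/2$. Since $\pi|\varphi|\ge w$,
$$\operatorname{Var}_{\eta_p}(h_p\varphi)\ge\pi(|\varphi|\mathbf 1_{\mathcal A_2})^2/\eta_p(\mathcal A_2)\ge c_w\beta_p.$$
So (2) holds for $f\varphi$ with $B\le C_w$. Also $\sigma_\varphi^2\le\sum b_p\le Cn$, and Theorem 2 applies again. ∎

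## 7. Proof of Theorem 4(b)

**Step 1: the limit variable.** Given their genealogy, two points sampled from $\mathcal M_\theta$ are jointly Gaussian with unit variances and covariance $\varrho=(1-\mathcal E/\theta)_+$. Here $\mathcal E$ is a standard exponential variable. A Gaussian integral gives
$$\mathbb E\big[\mathcal M_\theta(g_\delta)\mathcal M_\theta(g_{\delta'})\big]=\mathbb E\big[\big((1+\delta)(1+\delta')-\varrho^2\big)^{-1/2}\big].$$
As $\delta,\delta'\downarrow0$, this tends to $\mathbb E[(1-\varrho^2)^{-1/2}]<\infty$. So $\mathcal M_\theta(g_\delta)$ is Cauchy in $L^2$.

Dawson and Hochberg [10] proved that $\mathcal M_\theta$ has compact support almost surely. With positive probability, the coalescent of an infinite sample has a single line at depth $1/2$. On this event, $\mathcal M_\theta$ is the translate of a compactly supported random measure by an independent $N(0,1/2)$ variable. Hence its support misses $0$ with positive probability, and in that case $\mathcal D_\theta=0$.

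**Step 2: the particle cloud.** Let $W_p^i$ be the step drawn by particle $i$ in generation $p$, and let $G_p^i$ be its weight. Put $\bar G_p=N^{-1}\sum_iG_p^i$ and $\omega_p^i=G_p^i/(N\bar G_p)$. Writing $U_n^i$ for the centred final positions, define
$$Z=\prod_{p\le n}\bar G_p,\qquad \mathcal M^N=\sum_i\omega_n^i\,\delta_{U_n^i/\sqrt{vn}}.$$
Let $Z_\infty$ be the lognormal factor in the theorem. We show that, for bounded continuous $g$,
$$(Z,\mathcal M^Ng)\Longrightarrow(Z_\infty,\mathcal M_{\tau m}g),\quad\text{with independent components.}\tag{14}$$

The $W_p^i$ are i.i.d. Given all of them, the parent labels are independent, and those chosen in generation $p$ have law $\omega_p$. A sample of size $k$ from $\mathcal M^N$ can therefore be generated as follows.

For each $p$, draw labels $I_p^1,\dots,I_p^k$ independently from $\omega_p$. Start with $k$ singleton blocks and let $p$ decrease from $n$ to $1$. At stage $p$, a block with least element $j$ takes the label $I_p^j$, and blocks with equal labels merge. Each of its members adds to its position the increment
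$$w_p^j=\big(W_p^{I_p^j}-\Lambda'(\lambda)\big)/\sqrt{vn}.$$
The vectors
$$\Big(\log\bar G_p,\ (w_p^j)_{j\le k},\ (\mathbf 1\{I_p^j=I_p^l\})_{j<l}\Big)\tag{15}$$
are i.i.d. in $p$.

Drop the index $p$, and let $S=N^{-1}\sum_iG^i(W^i-\Lambda'(\lambda))$, which is centred. For every finite $q$, we have $\|\bar G-1\|_q+\|S\|_q=O(N^{-1/2})$. By Jensen's inequality, $\|1/\bar G\|_q=O(1)$. Given the steps, the $w^j$ are independent with mean $S/(\bar G\sqrt{vn})$. Moreover,
$$\mathbb E[S/\bar G]=\mathbb E[S(1-\bar G)/\bar G]=O(1/N).$$
These bounds, the law of large numbers, and Taylor expansion of the logarithm give
$$n\mathbb E\log\bar G\to-\tfrac12\tau(m-1),\qquad n\mathbb E\log^2\bar G\to\tau(m-1),$$
$$n\mathbb Ew^j\to0,\qquad n\mathbb E[w^jw^l]\to\mathbf 1_{j=l},\qquad n\mathbb E[w^j\log\bar G]\to0,\qquad n\mathbb E[\log^4\bar G+(w^j)^4]\to0.$$
For $j\ne l$,
$$n\mathbb P(I^j=I^l)=n\mathbb E\sum_i(\omega^i)^2\to\tau m.$$
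The probability that two different pairs of labels coincide is at most a constant times $\mathbb E\sum_i(\omega^i)^3+\mathbb E(\sum_i(\omega^i)^2)^2$, which is $O(N^{-2})$.

By the functional limit theorem for rowwise i.i.d. arrays [17, Chapter VII], the partial sums of (15), taken backwards in $p$, converge in the Skorokhod topology to a Lévy process. Its coordinates are independent. They are a Brownian motion with drift that ends at $\log Z_\infty$, then $k$ standard Brownian motions, and a Poisson process of rate $\tau m$ for each pair.

The limit has finitely many jumps, no two of them simultaneous. The block construction is therefore a continuous function of the path at almost every limit path. Applied to the limit, it produces a sample from $\mathcal M_{\tau m}$. Thus, for all real $t$ and all $k$,
$$\mathbb E\big[e^{it\log Z}(\mathcal M^Ng)^k\big]\to\mathbb E\big[e^{it\log Z_\infty}\big]\,\mathbb E\big[(\mathcal M_{\tau m}g)^k\big].$$
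Since $\mathcal M^Ng$ is bounded, (14) follows.

**Step 3: from the cloud to the rare event.** Put $f^\delta=G_ng_\delta(U_n/\sqrt{vn})$. Then $\gamma_n^Nf^\delta=Z\,\mathcal M^N(g_\delta)$ and $\eta_nf^\delta\to(1+\delta)^{-1/2}$. Also
$$Q_{p,n}f^\delta=G_pH_p^\delta(U_p),\qquad H_p^\delta(u)=\tilde{\mathbb E}\,g_\delta\big((u+U_{n-p})/\sqrt{vn}\big).$$
We claim that
$$\lim_{\delta\downarrow0}\limsup_{n\to\infty}\ n^{-1}[f-f^\delta]_n^2=0.\tag{16}$$

Stone's local limit theorem [18] states that, for a centred nonlattice walk with step variance $v$ and any fixed $h>0$,
$$\sqrt{2\pi vj}\ \tilde{\mathbb P}(U_j\in[x,x+h))=he^{-x^2/(2vj)}+o(1)$$
as $j\to\infty$, uniformly in $x$. Fix $\epsilon>0$ and write $j=n-p$. Approximate $F$ by step functions, using (11) to control the tail. We obtain, uniformly in $u$ and in $j\ge\epsilon n$,
$$H_p(u)=g_{j/n}(u/\sqrt{vn})+o(1).$$
In the same range, (F1) gives $H_p^\delta(u)=g_{\delta+j/n}(u/\sqrt{vn})+o(1)$. So these indices contribute to $n^{-1}[f-f^\delta]_n^2$ at most
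$$m\sup_{\epsilon\le t\le1}\|g_t-g_{t+\delta}\|_\infty^2+o(1).$$

For $j<\epsilon n$, Step 2 of §6 gives $\eta_ph_p^2\le C\sqrt{n/(j+1)}$. Once $\delta n\ge1$, (11) gives
$$\sup_u\tilde{\mathbb E}\,g_\delta\big((u+U_i)/\sqrt{vn}\big)\le C\sqrt{n/(i+1)}\qquad(i\ge0),$$
with $C$ independent of $\delta$. Using this with $i=j$ and $i=n-1$, we get
$$\eta_p\big[(Q_{p,n}f^\delta)^2\big]\le\|H_p^\delta\|_\infty\,\tilde{\mathbb E}\big[G_pg_\delta(U_n/\sqrt{vn})\big]\le C\sqrt{n/(j+1)}.$$
These indices therefore contribute at most $C\sqrt\epsilon+o(1)$. Letting $n\to\infty$, then $\delta\downarrow0$, then $\epsilon\downarrow0$ proves (16).

In this model $Z_p$ is a nonnegative martingale of mean one, so $\mathbb P((\Omega_n^K)^c)\le1/K$. Lemma 6(a) gives
$$\mathbb P\big(|(\gamma_n^N-\eta_n)(f-f^\delta)|>t\big)\le\frac1K+\frac{K[f-f^\delta]_n^2}{Nt^2}.$$
By (16), $\gamma_n^Nf-Z\mathcal M^N(g_\delta)$ tends to $0$ in probability when $n\to\infty$ and then $\delta\downarrow0$. Combining this with (14) and Step 1 yields $\gamma_n^Nf\Rightarrow Z_\infty\mathcal D_{\tau m}$. ∎

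## 8. Proof of Proposition 5

**(a)** Toss $n$ fair coins. Let $A$ be the event that all are heads, and let $G_p$ be twice the indicator that coin $p$ is heads. Then $\sigma_p=1$, $b_p=2$, $B=2$ and $\kappa=\sqrt{n-1}$. When $N\le C_0n$, the lower bound of Theorem 2 suffices. Assume $N>C_0n$, with $C_0$ a large absolute constant.

The estimator $\gamma_n^Nf$ has the law of $L=\prod_p(1+\epsilon_p)$, where the $\epsilon_p$ are independent averages of $N$ random signs. The variable $L'=\prod_p(1-\epsilon_p)$ has the same law, and $LL'\le1$. Therefore
$$2d(f)\ge2\mathbb P(L\le1)-1=\mathbb P(L\le1,\ L'\le1).$$

Split the time indices into two equal halves. For half $i\in\{1,2\}$ put
$$O_i=\sum\operatorname{artanh}\epsilon_p,\qquad V_i=-\tfrac12\sum\log(1-\epsilon_p^2)\ge\tfrac12\sum\epsilon_p^2 .$$
Let $\mathcal H_i$ be the event that all $|\epsilon_p|\le1/2$ in that half, $V_i\ge n/(8N)$, and $|O_i|\le K\sqrt{n/N}$.

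Since $\mathbb E\epsilon_p^4\le3/N^2$, the Paley–Zygmund inequality shows that the second condition has probability at least $1/12$. By Chebyshev's inequality, the first or third condition fails with probability at most $2n/N+C/K^2$. So $\mathbb P(\mathcal H_i)\ge1/24$ for large $K$ and $C_0$.

Partition $[-K\sqrt{n/N},K\sqrt{n/N}]$ into at most $C\sqrt{N/n}$ intervals of length at most $n/(8N)$. By independence, symmetry and Cauchy–Schwarz, there is probability at least $c\sqrt{n/N}$ that both $\mathcal H_i$ occur and that $O_1$ and $-O_2$ lie in the same interval. In that case $|O_1+O_2|\le V_1+V_2$. Since $\log L$ and $\log L'$ equal $\pm(O_1+O_2)-(V_1+V_2)$, both are then nonpositive. This proves (a).

**(b)** Let $G_1=Y_1$ be a Pareto variable with mean $1$ and tail index $\alpha$. Let $f=Y_2$ be an independent standard normal. Then $h_1=0$, $\sigma=1$, $\Theta_1=1+2G_1$ and $\Theta_2=1+Y_2^2$. Hence $\mathcal L_N\asymp N^{1-\alpha}$.

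The variable $\sqrt N\gamma_2^Nf$ has the law of $Z_2\mathcal N$, with independent factors. The function $k(z)=\mathbb Ee^{-z|\mathcal N|}$ is strictly convex, and $x\mapsto e^{-|x|}$ has total variation $2$. Since $\mathbb EZ_2=1$,
$$2d(f)\ge\mathbb E\big[k(Z_2)-k(1)-k'(1)(Z_2-1)\big]\ge c\,\mathbb P(Z_2\ge2)\ge c\,\mathbb P\big(\max_i\xi_1^i\ge2N\big)\ge c'N^{1-\alpha}.$$
Theorem 3 gives the matching upper bound. ∎

## References

1. P. Del Moral and J. Garnier, Genealogical particle analysis of rare events, *Ann. Appl. Probab.* 15 (2005), 2496–2534.
2. N. Chopin, Central limit theorem for sequential Monte Carlo methods and its application to Bayesian inference, *Ann. Statist.* 32 (2004), 2385–2411.
3. R. Douc and E. Moulines, Limit theorems for weighted samples with applications to sequential Monte Carlo methods, *Ann. Statist.* 36 (2008).
4. H. P. Chan and T. L. Lai, A sequential Monte Carlo approach to computing tail probabilities in stochastic models, *Ann. Appl. Probab.* 21 (2011), 2315–2342.
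5. P. Del Moral and S. Tindel, A Berry–Esseen theorem for Feynman–Kac and interacting particle models, *Ann. Appl. Probab.* 15 (2005).
6. J. Bérard, P. Del Moral and A. Doucet, A lognormal central limit theorem for particle approximations of normalizing constants, *Electron. J. Probab.* 19 (2014), no. 94.
7. F. Cérou, P. Del Moral and A. Guyader, A nonasymptotic theorem for unnormalized Feynman–Kac particle models, *Ann. Inst. H. Poincaré Probab. Statist.* 47 (2011).
8. P. Del Moral and M. Gerber, A perturbation theory for Feynman–Kac models and their particle interpretations, arXiv:2610.21587 (2026).
9. Y. Cai, *Analysis of an Interacting Particle Method for Rare Event Estimation*, Ph.D. thesis, Brown University, 2012.
10. D. A. Dawson and K. J. Hochberg, Wandering random measures in the Fleming–Viot model, *Ann. Probab.* 10 (1982).
11. P. Donnelly and T. G. Kurtz, A countable representation of the Fleming–Viot measure-valued diffusion, *Ann. Probab.* 24 (1996).
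12. N. Konno and T. Shiga, Stochastic partial differential equations for some measure-valued diffusions, *Probab. Theory Related Fields* 79 (1988).
13. D. L. McLeish, A maximal inequality and dependent strong laws, *Ann. Probab.* 3 (1975).
14. E. Bolthausen, Exact convergence rates in some martingale central limit theorems, *Ann. Probab.* 10 (1982).
15. J. Koskela, P. A. Jenkins, A. M. Johansen and D. Spanò, Asymptotic genealogies of interacting particle systems with an application to sequential Monte Carlo, *Ann. Statist.* 48 (2020).
16. V. V. Petrov, *Limit Theorems of Probability Theory*, Oxford University Press, 1995.
17. J. Jacod and A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
18. C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, *Ann. Math. Statist.* 36 (1965).
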